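\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@subsection
\makeatother

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\I{\mathbb{I}}
\def\la{\lambda}
\def\La{\Lambda}
\def\Om{\Omega}
\def\om{\omega}
\def\ep{\epsilon}
\def\al{\alpha}
\def\p{\partial}
\def\reg{\mathrm{reg}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\title[Criteria for differentiable roots and eigenvectors]
{Necessary and sufficient conditions for differentiable roots, eigenvalues, and eigenvectors}
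\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the families of monic complex polynomials that have $C^p$-roots and the families
of normal matrices that have $C^p$-eigenvalues or $C^p$-eigenvectors. Nothing is assumed about the order of contact,
and any number of parameters is allowed. For a curve of polynomials of any degree it suffices to
order the roots at $p+2$ parameter values at a time.
\end{abstract}

\maketitle

\section{Introduction}

Let $U\subseteq\R^d$ be open and let
\begin{equation}\label{eq:P}
 P(x)(z)=z^n+\sum_{j=1}^n(-1)^ja_j(x)z^{n-j},\qquad x\in U,
\end{equation}
be a family of polynomials with continuous complex coefficients. If $U$ is an interval $I$, we call $P$ a \emph{curve}.
As in \cite{Rainer14}, $P$ is \emph{$C^p$-solvable}, $p\in\N\cup\{\infty\}$, if
$P(x)(z)=\prod_j(z-\la_j(x))$ for some $\la\in C^p(U,\C^n)$.
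Even for smooth curves there are two obstacles. Roots may meet to low order, as for $z^2-t$.
They may also meet to infinite order and oscillate: some $C^\infty$-functions $f\ge0$ have no
square root of class $C^{1,\al}$, for any $\al>0$ \cite{BBCP06}.

The regularity that is available without further hypotheses is well understood. For smooth curves of
real-rooted polynomials the roots can be chosen $C^1$ and twice differentiable \cite{Bronshtein79,COP12}.
In the complex case they are absolutely continuous, with a known optimal Sobolev exponent \cite{PR18}.
The known conditions for more regularity are of a different kind. They are sufficient conditions, and they remove the second obstacle
by assuming finite order of contact \cite{AKLM98}, definability \cite{Rainer11}, or, for square roots, flatness at
the local minima \cite{BCP10}. Answering a question of Bierstone, Rainer \cite{Rainer14} computed from the
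orders of contact how many derivatives of the coefficients ensure $C^p$-roots, and he did the same for the eigenvalues
and eigenvectors of curves of normal matrices. When oscillation is allowed, the only necessary and sufficient
condition on the coefficients that we know of concerns $C^2$ square roots of nonnegative functions \cite{BCP06}. See \cite{PR23} for a survey,
and \cite{KLMR08} for lifting over invariants of finite groups.

Here we give necessary and sufficient conditions in general.
Let $X=\{x_0,\dots,x_{p+1}\}\subseteq U$ consist of $p+2$ distinct points on a line, with arclength coordinates $t_i$. Put
\begin{equation}\label{eq:delta}
 \delta_p(X):=\diam X\cdot\min_{v_0,\dots,v_{p+1}}\Big|\sum_{i=0}^{p+1}\frac{v_i}{\prod_{j\ne i}(t_i-t_j)}\Big|,
 \qquad \Om_p(B):=\sup_{X\subseteq B}\delta_p(X),
\end{equation}
where $v_i\in\C^n$ runs through all orderings of the roots of $P(x_i)$. The orderings are chosen anew for each $X$,
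and no consistency between different sets $X$ is required. Consider the condition
\begin{equation}\tag{$W_p$}
 \Om_p(B(x,r))\to0\quad\text{as } r\to0,\quad\text{for every }x\in U.
\end{equation}
For $n=d=1$ this is Whitney's description of $C^p$-functions \cite{Whitney34}. Our main result, Theorem~\ref{main}, is that
it remains valid, with the same number of points, for the roots of polynomials:
\begin{itemize}
\item A curve $P$ is $C^p$-solvable if and only if $(W_p)$ holds.
\item In several variables $(W_p)$ implies that the unordered roots have a continuous $p$-jet, and $P$ is $C^p$-solvable if and only if
$(W_p)$ holds and this jet can be ordered continuously.
\item For every $C^p$-choice $\la$ of the roots and every cube $Q$, the oscillation of $D^p\la$ on $Q$ is comparable to $\Om_p(Q)$.
\item $P$ is $C^\infty$-solvable if and only if it is $C^p$-solvable for all finite $p$.
\end{itemize}
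The third statement settles H\"older and Sobolev classes on intervals as well. For Lipschitz bounds it becomes an identity
(Corollary~\ref{exact}). In several variables and under finite order of contact, $C^\infty$-solvability can be tested
along smooth curves (Corollary~\ref{boman}).

In Section~\ref{sec:smooth} we turn $(W_p)$ into a condition on the coefficients. If they are of class $C^{np}$, then $(W_p)$ holds if and only if
the $p$th derivatives of the roots, taken where the multiplicities are locally constant, extend continuously as an unordered tuple.
For instance, if $f\in C^4(I,\C)$, then $z^2-f$ is $C^2$-solvable if and only if $(2ff''-f'^2)^2/f^3$, set equal to $0$ in the
interior of $\{f=0\}$, extends continuously to $I$.

Section~\ref{sec:normal} treats normal matrices. The criterion just stated holds for their eigenvalues with $C^p$ in place of $C^{np}$.
For the eigenvectors and $1\le p<\infty$ we prove in Theorem~\ref{vectors}:
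\begin{itemize}
\item There is $N=N(n,d,p)$ such that $C^p$-eigenvectors exist near a point if and only if they exist, with uniform bounds,
on all nearby sets of $N$ points.
\item For curves, local existence implies global existence. In several variables the remaining obstruction is topological.
\end{itemize}
The number $N$ is not explicit, and we do not characterize $C^\infty$-eigenvectors. Nor do our criteria replace the count of
derivatives in \cite{Rainer14}, which exploits finite contact.
Section~\ref{sec:ex} shows that the hypotheses and the topological condition for the roots cannot be dropped.

Two steps in the proof of Theorem~\ref{main} have precedents. That a multiple-valued function on an interval
with continuous jets has differentiable branches is due to De Lellis, Grisanti, and Tilli \cite{DGT04}, and Minter \cite{Minter24} obtained
jets of multiple-valued functions from polynomial approximations. What is new is that finitely many points, ordered independently, already
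produce such approximations. For the eigenvectors we reduce the problem to a linear one and use the finiteness principle of
Fefferman and Luli \cite{Fefferman05,FL14}.

The idea is visible for $p=1$ and a curve $z^2-f(t)$. Fix two values of $t$. There are four lines joining a root over the first
value to a root over the second, and if $\delta_1$ is small, each root lies close to one of them. So one line $T$ is close to a root on a
quarter of the interval. Now repeat this with one of the two fixed values replaced by an arbitrary $x$. We obtain a line through a
root over $x$ that is close to $T$ on a set of definite measure, and hence everywhere. Thus $T(x)$ is close to a root for every $x$.

\subsection*{Notation and conventions}
We have $0\in\N$. Cubes are bounded, with sides parallel to the axes, and $|Z|$ is the Lebesgue measure of $Z$.
We write $D^p\la$ for the collection of partial derivatives of order $p$, and $\osc_Bf:=\diam f(B)$.
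The letter $C$ denotes constants that depend only on $n$, $d$, $p$ (or on the order of the group $G$ below, in place of $n$), unless stated otherwise.

\section{Preliminaries on polynomials}

\subsection{Orbit families}
Let $G$ be a finite group of linear isometries of a finite dimensional normed space $V$. An \emph{orbit family} is a continuous
map $\La$ from a subset of $\R^d$ to $V/G$. We regard $\La(x)$ as a finite subset of $V$. A \emph{lift} of $\La$ is a map
$\la$ with $\la(x)\in\La(x)$ for all $x$. With $v_i\in\La(x_i)$, definition \eqref{eq:delta} and condition $(W_p)$ make sense for any orbit family.
The orderings of the roots of \eqref{eq:P} form an orbit family for the symmetric group acting on $\C^n$.
We work with general $G$, because this costs nothing.

\begin{lemma}\label{lifts}
\textup{(1)} An orbit family on an interval has a continuous lift.

\textup{(2)} If $\la$ is a continuous lift of $\La$ on a connected set $B$, then $\osc_B\la\le2|G|\osc_B\La$.
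\end{lemma}

\begin{proof}
For (1) see \cite{DGT04}. In (2), the connected set $\la(B)$ is covered by $|G|$ closed balls of radius $\osc_B\La$.
\end{proof}

Let $T$ be a $V$-valued polynomial of degree at most $k$ and $Q$ a cube of side $r$. We shall use the inequalities of Markov and of
Remez--Brudnyi--Ganzburg \cite{BG73}: for measurable $Z\subseteq Q$ with $|Z|\ge\kappa|Q|$,
\[
 \sup_Q|\p^\al T|\le C(d,k)\,r^{-|\al|}\sup_Q|T|,\qquad \sup_Q|T|\le C(d,k,\kappa)\sup_Z|T|.
\]

\begin{lemma}[Matching lemma]\label{match}
Let $T,T'$ be $V$-valued polynomials of degree at most $k$.
\begin{enumerate}
\item If $\min_{g\in G}|T-gT'|\le\ep$ on a measurable set $Z\subseteq Q$ with $|Z|\ge\kappa|Q|$, then there is one $g\in G$ with
$|T-gT'|\le C(d,k,\kappa,|G|)\,\ep$ on $Q$.
\item If $\min_g|T(y)-gT'(y)|=o(|y-x|^k)$ as $y\to x$ within a cube with vertex $x$, then $T=gT'$ for some $g$.
\end{enumerate}
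\end{lemma}

\begin{proof}
(1) One of the sets $\{|T-gT'|\le\ep\}\cap Q$ has measure at least $\kappa|Q|/|G|$. Apply the Remez inequality.
(2) Apply (1) to cubes with vertex $x$ and sides $r\to0$. Some $g$ occurs infinitely often, and by Markov's inequality all derivatives of $T-gT'$
vanish at $x$.
\end{proof}

\subsection{Joining lifts}\label{join}
By Lemma~\ref{match}(2), the Taylor polynomials of two $C^p$-lifts at a point differ by an element of $G$. On an interval we may therefore pass
from one $C^p$-lift to a translate of another at any common point. So local $C^p$-lifts give a global one (cf.\ \cite[Section 2]{Rainer14}),
and a common Lipschitz bound for the $p$th derivatives is preserved.

\subsection{The regular set}\label{regular}
We recall two standard facts; see \cite{PR23}. The unordered roots are locally $1/n$-H\"older continuous functions of the coefficients.
If $P$ has $C^k$-coefficients and $P(x_0)$ is a product of coprime monic factors, this factorization extends near $x_0$ with $C^k$-coefficients.

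The number of distinct roots is lower semicontinuous and bounded, so it is locally constant on a dense open set $U_\reg$.
Near a point of $U_\reg$ the factors belonging to the distinct roots have the form $(z-\mu(x))^m$. Hence the roots are $C^k$ there,
and their continuous parameterization is locally unique up to a constant permutation.

\section{Divided differences of unordered roots}

Let $\La$ be an orbit family and $X=\{x_0,\dots,x_{p+1}\}$ a collinear set in its domain. Choose $v_i$ that realize the minimum in \eqref{eq:delta},
and let $L$ be the polynomial of degree at most $p$ on the line with $L(x_i)=v_i$ for $0\le i\le p$. By Newton's interpolation formula,
$|v_{p+1}-L(x_{p+1})|$ equals the norm of the sum in \eqref{eq:delta} times $\prod_{i=0}^p|x_{p+1}-x_i|$. Since $|x_{p+1}-x_0|\le\diam X$,
\begin{equation}\label{eq:newton}
 \dist\big(L(x_{p+1}),\La(x_{p+1})\big)\le\delta_p(X)\prod_{i=1}^p|x_{p+1}-x_i|.
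\end{equation}
Note that $x_0$ has disappeared from the product. This allows us to extrapolate over arbitrary distances.

\begin{lemma}\label{key}
Let $J$ be a segment of length $r$ and $x$ a point of the line containing $J$. Suppose that $\La$ is defined on the convex hull $J'$ of $J\cup\{x\}$
and $\Om_p(J')\le\ep$. Let $T$ be a polynomial of degree at most $2p$ with
$\dist(T,\La)\le\ep r^p$ on a set $Z\subseteq J$ of length at least $\kappa r$. Then there is a polynomial $L$ of degree at most $p$ on the line with
\[
 L(x)\in\La(x),\qquad |T-L|\le C\ep r^p\quad\text{on }J,
\]
where $C$ depends also on $\kappa$.
\end{lemma}

\begin{proof}
Fix distinct points $x_1,\dots,x_p\in J\setminus\{x\}$ and put $x_0:=x$. Let $\mathcal L$ be the set of polynomials of degree at most $p$ on the line with
$L(x_i)\in\La(x_i)$ for $0\le i\le p$. It is $G$-invariant and has at most $|G|^{p+1}$ elements. By \eqref{eq:newton}, for each $s\in J$ there is
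$L\in\mathcal L$ with $\dist(L(s),\La(s))\le\ep r^p$. So a single $L$ satisfies this on a subset of $Z$ of length at least $\kappa r/|G|^{p+1}$.
On that subset $\min_g|T-gL|\le2\ep r^p$. By Lemma~\ref{match}, some $gL\in\mathcal L$ has the required properties.
\end{proof}

The next lemma is a multiple-valued version of Whitney's inequality \cite{Whitney57}.

\begin{lemma}\label{whitney}
If $\La$ is an orbit family on a closed cube $Q$ of side $r$, there is a polynomial $T$ of degree at most $p$ with
$\dist(T,\La)\le C\,\Om_p(Q)\,r^p$ on $Q$.
\end{lemma}

\begin{proof}
After rescaling, $Q=[0,1]^d$. Put $\ep:=\Om_p(Q)$. We use induction on $d$, the case $d=0$ being trivial. Write $x=(x',t)$. Let
$\tau_j:=j/(p+1)$, $0\le j\le p$, and let $\ell_j(t)$ be the Lagrange polynomials for these nodes. By induction there are polynomials $T_j(x')$ of degree at most $p$
with $\dist(T_j(x'),\La(x',\tau_j))\le C\ep$. By \eqref{eq:newton} on vertical lines, for each $x\in Q$ one of the polynomials
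\[
 \sum_{j=0}^p\ell_j(t)\,g_jT_j(x'),\qquad g_0,\dots,g_p\in G,
\]
takes at $x$ a value within $C\ep$ of $\La(x)$. So one of them, say $\tilde T$, satisfies $\dist(\tilde T,\La)\le C\ep$ on a closed set $Z$ with
$|Z|\ge|G|^{-p-1}$. Its degree is at most $2p$.

Let $x\in Q$. Integration in polar coordinates about $x$ gives a segment $J\subseteq Q$ with endpoint $x$ that meets $Z$ in a set of length at least $1/C$.
By Lemma~\ref{key}, $\dist(\tilde T(x),\La(x))\le C\ep$. Thus this estimate holds on all of $Q$.

Now apply Lemma~\ref{key} to each chord through the center of $Q$. On such a chord $\tilde T$ is within $C\ep$ of a polynomial of degree at most $p$.
Hence, in the expansion of $\tilde T$ about the center, the homogeneous parts of degree greater than $p$ are bounded by $C\ep$ on the unit sphere.
Discarding them gives $T$.
\end{proof}

\begin{proposition}\label{jets}
Let $\La$ be an orbit family on $U$ that satisfies $(W_p)$. There are polynomials $T_x$, $x\in U$, of degree at most $p$ such that, for each
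open cube $Q\subseteq U$ and all $x,y\in Q$,
\begin{equation}\label{eq:taylor}
 \dist(T_x(y),\La(y))\le C\,\Om_p(Q)\,|y-x|^p,
\end{equation}
and, for some $g\in G$ depending on $x$ and $y$,
\begin{equation}\label{eq:compat}
 |\p^\al(T_x-gT_y)(y)|\le C\,\Om_p(Q)\,|y-x|^{p-|\al|},\qquad|\al|\le p.
\end{equation}
Each $T_x$ is unique up to $G$, and the orbit $J^p\La(x)$ of $(\p^\al T_x(x))_{|\al|\le p}$ depends continuously on $x$.
\end{proposition}

We call the orbit family $J^p\La$ the \emph{$p$-jet} of $\La$.

\begin{proof}
Fix $x$. For large $k$ let $Q_k$ be the closed cube with center $x$ and side $2^{-k}$, and let $T_k$ be the polynomial that Lemma~\ref{whitney} provides on $Q_k$.
Let $Q\supseteq Q_k$ be a cube in $U$ and $y\in Q$. Apply Lemma~\ref{key} to the chord of $Q_k$ on a line through $x$ and $y$.
We get $L$ with $L(y)\in\La(y)$ and $|T_k-L|\le C\Om_p(Q)2^{-kp}$ on the chord. Since $T_k-L$ has degree at most $p$,
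\begin{equation}\label{eq:extra}
 \dist(T_k(y),\La(y))\le C\,\Om_p(Q)\,(2^{-k}+|y-x|)^p .
\end{equation}
Taking for $Q$ a fixed small cube, we see that the sequence $(T_k)$ is bounded. Let $T_x$ be a limit point. Then \eqref{eq:extra} gives \eqref{eq:taylor}.
By $(W_p)$ the right side of \eqref{eq:taylor} can be replaced by $o(|y-x|^p)$, so uniqueness follows from Lemma~\ref{match}(2).

Distinct points $x,y\in Q$ lie in a closed cube $Q'\subseteq Q$ of side comparable to $|x-y|$. On $Q'$ both $T_x$ and $T_y$ are within
$C\Om_p(Q)|x-y|^p$ of $\La$. Lemma~\ref{match}(1) and Markov's inequality give \eqref{eq:compat}. The continuity of $J^p\La$ follows from \eqref{eq:compat} and $(W_p)$.
\end{proof}

\section{Differentiable roots of complex polynomials}

For the orbit family of the roots of $P$, a $C^p$-lift is a $C^p$-parameterization of the roots.

\begin{theorem}\label{main}
Let $\La$ be an orbit family on an open set $U\subseteq\R^d$ and let $p\in\N$.
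\begin{enumerate}
\item If $U$ is an interval, then $\La$ has a $C^p$-lift if and only if $(W_p)$ holds.
\item In general, $\La$ has a $C^p$-lift if and only if $(W_p)$ holds and $J^p\La$ has a continuous lift.
\item Every $C^p$-lift $\la$ satisfies, for every open cube $Q\subseteq U$,
\[
 C^{-1}\,\Om_p(Q)\le\osc_QD^p\la\le C\,\Om_p(Q).
\]
\item If $\La$ has a $C^k$-lift for every $k\in\N$, then it has a $C^\infty$-lift.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\la$ be a $C^p$-lift, and let $X$ be a collinear set with direction $u$ and $t_0<\dots<t_{p+1}$. For $v_i=\la(x_i)$, the sum in \eqref{eq:delta}
multiplied by $\diam X$ is the difference of two divided differences of order $p$. Each of these is an average of $\p_u^p\la/p!$.
This gives the first inequality in (3), and with it $(W_p)$. By uniqueness, the derivatives of $\la$ up to order $p$ form a continuous lift of $J^p\La$.
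By \eqref{eq:compat} with $|\al|=p$, the orbit family lifted by $D^p\la$ has oscillation at most $C\Om_p(Q)$ on $Q$.
Lemma~\ref{lifts}(2) gives the second inequality in (3).

Conversely, assume $(W_p)$, and suppose that the polynomials $T_x$ have been chosen continuously in $x$. Fix $x$ and let $y\to x$. By \eqref{eq:compat} there are $g_y\in G$ with
\[
 \p^\al(T_x-g_yT_y)(y)=o(|y-x|^{p-|\al|}),\qquad|\al|\le p.
\]
Thus $g_yT_y\to T_x$, and also $T_y\to T_x$. Since $G$ is finite, $g_yT_x=T_x$ for $y$ near $x$. Applying $g_y^{-1}$, we obtain
\[
 \la_\al(y):=\p^\al T_y(y)=\p^\al T_x(y)+o(|y-x|^{p-|\al|}).
\]
So, for $|\al|<p$, the function $\la_\al$ is differentiable with $\p_i\la_\al=\la_{\al+e_i}$. All $\la_\al$ are continuous. Hence $\la_0$ is $C^p$,
and it is a lift by \eqref{eq:taylor}. This proves (2), and (1) follows from Lemma~\ref{lifts}(1).

For (4), let $\la^k$ be a $C^k$-lift. For $k\ge p$ the derivatives of $\la^k$ up to order $p$ lift $J^p\La$. They are therefore locally bounded, independently of $k$.
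By the Arzel\`a--Ascoli theorem a subsequence of $(\la^k)$ converges to a $C^\infty$-lift.
\end{proof}

By (3), a curve is $C^{p,\al}$-solvable if and only if, locally, $\delta_p(X)\le C(\diam X)^\al$ for some constant $C$. It has roots in $W^{p+1,q}_{\mathrm{loc}}$ if and only if
there is $w\in L^q_{\mathrm{loc}}$ with $\Om_p(J)\le\int_Jw$ for all intervals $J$. For $q=\infty$ no constant is lost.

\begin{corollary}\label{exact}
Let $\La$ be an orbit family on an interval and $M:=\sup_X\delta_p(X)/\diam X$. Then $\La$ has a lift with Lipschitz $p$th derivative if and only if
$M<\infty$. Every such lift satisfies $\|\la^{(p+1)}\|_{L^\infty}=(p+1)!\,M$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{main}. Divided differences are averages of derivatives, so $(p+1)!\,M\le\|\la^{(p+1)}\|_{L^\infty}$.

For almost every $t$, the function $\la^{(p)}$ is differentiable at $t$, and $t$ is a limit of other points $s$ such that $\la(s)$ has the same stabilizer $H$ as $\la(t)$.
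For such $t$, the Taylor polynomial $T$ of $\la$ of degree $p+1$ is fixed by $H$.
Put $c_i(\tau):=\prod_{j\ne i}(\tau_i-\tau_j)^{-1}$. If $v_i\ne v_j$, the rational function $\sum_lc_l(\tau)v_l$ has a pole along $\tau_i=\tau_j$.
So we can fix $\tau$ such that, for $v_l\in\La(t)$, the sum vanishes only if all $v_l$ are equal.
For a sequence $\eta\to0$ there are fixed $g_i\in G$ with
\[
 \Big|\eta^{-p-1}\sum_ic_i(\tau)\,g_i\la(t+\eta\tau_i)\Big|\le M.
\]
It follows that $\sum_ic_i(\tau)g_i\la(t)=0$. Hence all $g_i$ lie in $g_0H$, and $g_iT=g_0T$. The left side therefore tends to $|\la^{(p+1)}(t)|/(p+1)!$.
\end{proof}

Together with Theorem~\ref{main}(4), this also characterizes the curves whose roots are real analytic or belong to a given Denjoy--Carleman class.

Let $\tilde\Delta_k$ be the polynomial in the coefficients that equals
$\Delta_k(\la):=\sum_{|K|=k}\prod_{i<j\in K}(\la_i-\la_j)^2$. The number of distinct roots is the largest $k$ with $\tilde\Delta_k\ne0$.
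A $C^\infty$-family $P$ has \emph{finite order of contact} if, for each $x$, the last nonzero germ at $x$ among the $\tilde\Delta_k\circ P$ is not flat.
For curves this is the hypothesis of \cite{Rainer14}.

\begin{corollary}\label{boman}
Suppose that $P\circ c$ is $C^\infty$-solvable for every $C^\infty$-curve $c:\R\to U$. Then $P$ has $C^\infty$-coefficients and satisfies $(W_p)$ for all $p$.
If in addition $U$ is simply connected and $P$ has finite order of contact, then $P$ is $C^\infty$-solvable.
\end{corollary}

\begin{proof}
The coefficients are smooth by Boman's theorem \cite{Boman67}. Suppose that $\delta_p(X)/\diam X$ is unbounded in every neighborhood of some point $x$.
Choose $X_k\subseteq B(x,4^{-k})$ for which this quotient exceeds $k2^{k(p+1)}$. We argue as in the general curve lemma \cite[12.2]{KM97}.
Take disjoint intervals of length $k^{-2}$ that converge to a point. For large $k$, let $c$ run with speed $2^{-k}$ along a segment containing $X_k$ on the middle third of the $k$th interval,
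and cut $c-x$ off to $0$ on the outer thirds. Put $c=x$ elsewhere. Each derivative of the $k$th piece is $O(k^m2^{-k})$ for some $m$, so $c$ is a smooth curve in $U$.
Every parameterization of the roots of $P\circ c$ has a divided difference of order $p+1$ larger than $k$ in the $k$th interval. This contradicts the hypothesis. So $(W_p)$ holds.

Now assume finite order of contact. Fix $x$ and let $\tilde\Delta_s\circ P$ be the last nonzero germ at $x$. On a small ball $B$ about $x$ there are at most $s$ distinct roots, and
$\tilde\Delta_s\circ P$ vanishes to order at most some $p_0$. Let $p\ge p_0$ and $y\in B$. By \eqref{eq:taylor}, $\Delta_s(T_y)$ and $\tilde\Delta_s\circ P$ have the same $p$-jet at $y$.
So $T_y$ has at least $s$ distinct components. It cannot have more, because then \eqref{eq:taylor} would give more than $s$ distinct roots on a generic ray from $y$.
The distinct components of the $p$-jet thus form a covering of $B$, with locally constant multiplicities. Hence $J^p\La$ has a continuous lift on $B$, and on connected open subsets it is unique up to a constant permutation.
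By Theorem~\ref{main}, $P$ is $C^\infty$-solvable on $B$, with the same uniqueness. So the germs of smooth parameterizations of the roots form a covering of $U$, which has a section if $U$ is simply connected.
\end{proof}

\section{Differentiable roots of polynomials with differentiable coefficients}\label{sec:smooth}

On the regular set the derivatives of the roots can be computed by implicit differentiation. We show that they alone decide whether $(W_p)$ holds.
In particular, no matching condition across the singular set is needed.

\begin{lemma}\label{curves}
Let $p\ge1$ and let $P$ be a curve with $C^k$-coefficients, $k\ge np$. Assume one of the following.
\begin{enumerate}
\item[(a)] For each $t_0\in I$, the $p$th derivatives of the roots at $t\in I_\reg$ stay bounded and have only finitely many limit points as $t\to t_0$.
\item[(b)] We have $k\ge p+1$, and the $(p+1)$st derivatives of the roots are bounded by $M$ on $I_\reg$.
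\end{enumerate}
Then $P$ is $C^p$-solvable. In case \textup{(b)} the $\la_j^{(p)}$ can be taken Lipschitz with constant $3^nM$.
\end{lemma}

\begin{proof}
We use induction on $n$; the case $n=1$ is trivial. Subtract from the roots their mean $a_1/n$, so that $a_1=0$. This preserves (a). In case (b) the $(p+1)$st derivative of the mean is bounded by $M$,
since $I_\reg$ is dense, and the new roots satisfy (b) with $2M$. It then suffices to obtain the Lipschitz constant $M':=2\cdot3^{n-1}M$.

Let $Z$ be the set where all $a_j$ vanish, and $Z'$ the set of its accumulation points in $I$. Near a point outside $Z$ the polynomial splits into factors of lower degree.
They inherit the hypothesis, again because $I_\reg$ is dense. By induction and \ref{join}, the assertion holds on each component of $I\setminus Z$.
We shall use the following observation.

\smallskip
$(*)$ If the assertion holds for $\la$ on an open interval with an endpoint $t_0\in I$, then $\la$ extends as a $C^p$-function to $t_0$.
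\smallskip

In case (b) this is clear. In case (a) the continuous function $\la_j^{(p)}$ approaches a finite set as $t\to t_0$, so it converges.

\emph{Isolated points of $Z$.} Let $0$ be such a point. By $(*)$, the parameterizations on the two sides have Taylor polynomials $T^+$ and $T^-$ of degree $p$ at $0$.
Let $P_0$ arise from $P$ by replacing each coefficient by its Taylor polynomial of degree $np$. By \ref{regular}, the roots of $P$ and $P_0$ differ by $o(|t|^p)$.
By Puiseux's theorem, the roots of $P_0(\tau^m)$ are convergent power series $\mu_j(\tau)$ for some $m$. After renumbering,
$\mu_j(\tau)-T_j^+(\tau^m)=o(\tau^{mp})$ along a sequence $\tau\to0^+$. Being a power series, this difference is $O(|\tau|^{mp+1})$ for all small complex $\tau$.
Hence the roots of $P$ are $T^+(t)+o(|t|^p)$ also for $t<0$. By Lemma~\ref{match}(2), $T^-$ is a permutation of $T^+$, and the two sides can be joined.
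Thus the assertion holds on each component of $I\setminus Z'$.

\emph{Points of $Z'$.} At $t_0\in Z'$ the derivatives of all $a_j$ up to order $np$ vanish. So the roots are $o(|t-t_0|^p)$.
By $(*)$, the parameterization $\la$ and its derivatives up to order $p$ tend to $0$ at each endpoint in $Z'$ of a component of $I\setminus Z'$.
Extend $\la$ and $\phi:=\la^{(p)}$ by $0$ on $Z'$.

We claim that $\phi$ is continuous at each $t_0\in Z'$. In case (b), each $\phi_j$ is $M'$-Lipschitz on the closure of each component and vanishes on $Z'$, so it is $M'$-Lipschitz on $I$.
In case (a), let $\mathcal V$ consist of $0$ and the limit points at $t_0$, and let $\eta>0$ be so small that the closed $\eta$-discs about the points of $\mathcal V$ are disjoint.
On an interval around $t_0$, each $\phi_j$ takes its values in these discs. Between any $t$ in this interval and the first point of $Z'$ in the direction of $t_0$, the function $\phi_j$ is continuous, and it vanishes at that point.
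Hence $|\phi_j(t)|\le\eta$, which proves the claim.

Integrating from that same point of $Z'$, we find $\la^{(i)}(t)=o(|t-t_0|^{p-i})$ for $0\le i\le p$. Therefore $\la$ is $C^p$ on $I$, with $\la^{(p)}=\phi$.
\end{proof}

For $x\in U_\reg$ let $\La^{(p)}(x)$ denote the unordered $n$-tuple of the $D^p\la_j(x)$.

\begin{theorem}\label{smooth}
Let $p\ge1$ and $n\ge2$, and let $P$ have $C^{np}$-coefficients on $U\subseteq\R^d$.
\begin{enumerate}
\item Condition $(W_p)$ holds if and only if $\La^{(p)}$ extends continuously to $U$.
\item The quotient $\delta_p(X)/\diam X$ is bounded near each point of $U$ if and only if $\La^{(p+1)}$ is bounded near each point of $U$.
\end{enumerate}
In particular, a $C^\infty$-curve is $C^\infty$-solvable if and only if all $\La^{(p)}$ are bounded near each point of $I$.
\end{theorem}

\begin{proof}
If $(W_p)$ holds, the part of order $p$ of $J^p\La$ is a continuous extension of $\La^{(p)}$. If $\delta_p(X)\le M\diam X$, then Theorem~\ref{main}(3), applied on small cubes in $U_\reg$, bounds $\La^{(p+1)}$ by $CM$.

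For the converses, let $Q$ be an open cube with closure in $U$. Call a chord of $Q$ good if it meets $U_\reg$ in a dense subset.
By the Kuratowski--Ulam theorem, the good chords are dense among the chords of any given direction.
In the situation of (1), the restriction of $P$ to a good chord with direction $u$ satisfies hypothesis (a) of Lemma~\ref{curves}. So it has a $C^p$-parameterization $\la$ of the roots.
By density, $\la^{(p)}$ is a continuous lift of the extension of $\La^{(p)}$, evaluated in the direction $u$.
Lemma~\ref{lifts}(2) and Theorem~\ref{main}(3) give
\[
 \delta_p(X)\le C\osc_Q\La^{(p)}
\]
for all $X$ on good chords. Since $\delta_p$ is continuous, this holds for all $X\subseteq Q$, and $(W_p)$ follows.
In the situation of (2), hypothesis (b) gives in the same way $\delta_p(X)\le C\diam X\cdot\sup_{Q\cap U_\reg}|\La^{(p+1)}|$.
The last assertion follows from Theorem~\ref{main}.
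\end{proof}

\begin{remark}
Let $P$ be a curve whose discriminant $\Delta$ does not vanish on any interval. Then $I_\reg=\{\Delta\ne0\}$. By implicit differentiation, each power sum
$\sum_j(\la_j^{(p)})^k$ is a universal polynomial in the coefficients and their first $p$ derivatives, divided by a power of $\Delta$.
So a $C^{np}$-curve is $C^p$-solvable if and only if these $n$ expressions, $1\le k\le n$, extend continuously to $I$.
The criterion for $z^2-f$ in the introduction comes from $(4\la'')^2=(2ff''-f'^2)^2/f^3$.
\end{remark}

\section{Differentiable eigenvalues and eigenvectors of normal matrices}\label{sec:normal}

Let $A(x)$, $x\in U$, be a family of normal $n\times n$ matrices. Matrices carry the operator norm. If $A$ is continuous, Theorem~\ref{main} applies to its characteristic polynomial.
In Theorem~\ref{smooth} the factor $n$ disappears, as it does under finite order of contact in \cite{Rainer14}.

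\begin{theorem}\label{values}
Let $p\ge1$. Assertion \textup{(1)} of Theorem~\textup{\ref{smooth}} holds for the eigenvalues of $A$ if $A$ is $C^p$, and assertion \textup{(2)} holds if $A$ is $C^{p+1}$.
\end{theorem}

\begin{proof}
Near any point, spectral projections and Gram--Schmidt orthonormalization split $A$ into normal blocks of the same class, one for each distinct eigenvalue at that point \cite[Section 7]{Rainer14}.
In particular, on $U_\reg$ the eigenvalues are as smooth as $A$. It remains to adapt the proof of Lemma~\ref{curves}.
Make $A$ trace free and put $Z:=\{A=0\}$. Off $Z$ there are at least two distinct eigenvalues, and the induction applies to the blocks.

At an isolated point $0$ of $Z$, let $A_0$ be the Taylor polynomial of $A$ of degree $p$ and $P_0$ its characteristic polynomial.
Since $A(t)$ is normal, the eigenvalues of every matrix on the segment from $A(t)$ to $A_0(t)$ lie within $|A(t)-A_0(t)|$ of the spectrum of $A(t)$.
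By continuity along this segment, the eigenvalues of $A(t)$ and $A_0(t)$ can be paired with error at most $2n|A(t)-A_0(t)|=o(|t|^p)$.
At $t_0\in Z'$ we have $A(t)=o(|t-t_0|^p)$, and the same holds for the eigenvalues. The rest of the proof is unchanged.
\end{proof}

\subsection{Frames}\label{frames}
From now on no regularity of $A$ is assumed. A matrix valued map $Y$ is a \emph{frame on} $S\subseteq U$ if, for each $x\in S$, the matrix $Y(x)$ is unitary and its columns are eigenvectors of $A(x)$.
We say that $A$ has \emph{$C^p$-eigenvectors} on an open set if there is a $C^p$-frame on it.
The eigenspaces of a normal matrix are orthogonal, and this has two consequences.
\begin{enumerate}
\item Unit eigenvectors at distance less than $\sqrt2$ lie in the same eigenspace.
\item If $Y$ is invertible and its columns are eigenvectors, then so are the columns of the unitary matrix $Y(Y^*Y)^{-1/2}$.
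\end{enumerate}
Indeed, $Y^*Y$ is block diagonal when the columns are grouped by eigenvalue. By (2), unitarity can be restored afterwards, and this is what makes the problem linear.

A \emph{modulus} is an increasing concave continuous function $\om$ on $[0,1]$ with $\om(0)=0$ and $\om(1)=1$. The norm of $C^{p,\om}(\R^d)$ is the least bound for the derivatives up to order $p$ and for the quotients
$|D^pF(x)-D^pF(y)|/\om(|x-y|)$, $0<|x-y|\le1$. Every $C^p$-map is locally $C^{p,\om}$ for some $\om$.

\begin{theorem}[Fefferman \cite{Fefferman05}, Fefferman--Luli \cite{FL14}]\label{FL}
Given $p,d,m\ge1$ there are $N'$ and $C'$ with the following property. Let $\om$ be a modulus and $E\subseteq\R^d$, and let $K(x)\subseteq\R^m$, $x\in E$, be affine subspaces.
Suppose that for each $S\subseteq E$ with at most $N'$ points there is a map in $C^{p,\om}(\R^d,\R^m)$ of norm at most $M$ that takes values in $K(x)$ at all $x\in S$.
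Then there is a map of norm at most $C'M$ that does so at all $x\in E$.
\end{theorem}

To apply this we must decide which eigenspace each column is to lie in. For a frame $Y$ on $S$, let $\pi(S,Y)$ be the partition of $\{1,\dots,n\}$ in which $i$ and $j$ are equivalent if, at every point of $S$,
the $i$th and the $j$th column belong to the same eigenvalue. Fewer than $n$ points of $S$ suffice to generate it. We identify each block with the corresponding coordinate subspace of $\C^n$.

\begin{lemma}\label{align}
Let $S_0$ have at most $2n$ points and let $x_0\in S_0$. Let $Y_0$ and $Y$ be frames on $S_0$ whose oscillations on $S_0$ are at most $\eta$. If $\eta$ is small enough in terms of $n$, there is a unitary matrix $W$
that maps the blocks of $\pi(S_0,Y_0)$ bijectively onto those of $\pi(S_0,Y)$ and satisfies $|Y(x_0)W-Y_0(x_0)|\le C\eta$.
\end{lemma}

\begin{proof}
After conjugating $A$ we have $Y_0(x_0)=\I$. Let $\nu$ be a choice of one eigenvalue of $A(x)$ for each $x\in S_0$, and let $\Pi_\nu$ be the product of the corresponding spectral projections, in a fixed order.
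Let $D_\nu$ be the projection onto the block of $\pi(S_0,Y)$ that belongs to $\nu$, or $0$ if there is no such block. Define $D^0_\nu$ in the same way for $Y_0$.
Each factor of $\Pi_\nu$ has the form $Y(x)DY(x)^*$ with a coordinate projection $D$, and likewise for $Y_0$. Hence
\[
 |\Pi_\nu-Y(x_0)D_\nu Y(x_0)^*|\le C\eta,\qquad|\Pi_\nu-D^0_\nu|\le C\eta .
\]
It follows that $R:=\sum_\nu D_\nu Y(x_0)^*D_\nu^0$ is within $C\eta$ of $Y(x_0)^*$. Moreover, $RD^0_\nu=D_\nu R$ for all $\nu$. So $W:=R(R^*R)^{-1/2}$ is unitary, lies within $C\eta$ of $Y(x_0)^*$,
and satisfies $WD^0_\nu=D_\nu W$.
\end{proof}

\begin{theorem}\label{vectors}
Let $1\le p<\infty$. There is $N=N(n,d,p)$ such that the following holds for every family $A$ of normal matrices on $U\subseteq\R^d$.
\begin{enumerate}
\item $A$ has $C^p$-eigenvectors near $x_0$ if and only if there are a neighborhood $B$ of $x_0$, a modulus $\om$, and a constant $M$ such that every
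$S\subseteq B$ with at most $N$ points has a frame of norm at most $M$ in $C^{p,\om}(\R^d)$. The eigenvectors can then be chosen $C^{p,\om}$ near $x_0$.
The same is true if the value of all frames at $x_0$ is prescribed.
\item If $U$ is an interval and $A$ has $C^p$-eigenvectors near each point, then it has $C^p$-eigenvectors on $U$.
\item In general, $A$ has $C^p$-eigenvectors on $U$ if and only if there is a continuous frame on $U$ whose value at each $x$ is also the value of a $C^p$-frame near $x$.
\end{enumerate}
\end{theorem}

By Whitney's extension theorem, the condition on $S$ in (1) amounts, up to a constant factor in $M$, to the solvability of finitely many polynomial equations and inequalities for the jets of $Y$ at the points of $S$.

\begin{proof}
(1) Necessity follows by multiplying a local frame by a cutoff function. For sufficiency let $N:=N'+n$, with $N'$ from Theorem~\ref{FL}, and let $x_0=0$.
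Fix a small $\eta=\eta(n,d,p)$. Choose $r<1/4$ such that $B(0,2r)\subseteq B$ and $M(4dr+\om(r))\le\eta$. Every map of norm at most $M$ then has oscillation at most $\eta$ on $B(0,2r)$.

Call $(S,Y)$ admissible if $0\in S\subseteq B(0,r)$ and $Y$ is a frame on $S$ of norm at most $M$. Choose an admissible pair $(S_0,Y_0)$ for which $\pi(S_0,Y_0)$ has the largest possible number of blocks.
We may assume that $S_0$ has at most $n$ points and that $Y_0(0)=\I$.

Let $S\supseteq S_0$ be a subset of $B(0,r)$ with at most $N$ points, and let $(S,Y)$ be admissible. Take $W$ from Lemma~\ref{align}.
The partition $\pi(S,Y)$ refines $\pi(S_0,Y)$, which has as many blocks as $\pi(S_0,Y_0)$. By maximality $\pi(S,Y)=\pi(S_0,Y)$.
Each column of $W$ thus lies in a single block of $\pi(S,Y)$, and so $YW$ is again a frame on $S$. We conclude that every set of at most $N'$ points of $B(0,r)$ has a frame $Y$ of norm at most $M$ with
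\begin{equation}\label{eq:near}
 |Y-\I|\le C\eta\quad\text{on }B(0,2r).
\end{equation}
By \ref{frames}(1), for $x\in B(0,r)$ the eigenspace $V_j(x)$ that contains the $j$th column of such a frame does not depend on the frame.

Now rescale. The function $\om_r(t):=\om(rt)/\om(r)$ is a modulus, and $\om_r(t)\ge t$. Let $\chi$ be a fixed cutoff function that equals $1$ on $B(0,1)$ and is supported in $B(0,2)$.
For the frames in \eqref{eq:near}, the map $\chi(x)(Y(rx)-\I)$ has norm at most $C\eta$ in $C^{p,\om_r}$, by the choice of $r$.
Apply Theorem~\ref{FL} to the affine spaces
\[
 K(x):=\{F\in\C^{n\times n}:(\I+F)e_j\in V_j(rx)\text{ for all }j\},\qquad x\in B(0,1).
\]
Its constant does not depend on the modulus. We obtain a $C^{p,\om}$-map $Y$ on $B(0,r)$ whose columns lie in the $V_j(x)$ and which satisfies $|Y-\I|\le C\eta<1$.
By \ref{frames}(2), $Y(Y^*Y)^{-1/2}$ is a $C^{p,\om}$-frame. If the value at $0$ is prescribed, we may assume that it is $\I$. Then \eqref{eq:near} is automatic, and we put $K(0):=\{0\}$.

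(2) Let $Y_0$ and $Y$ be $C^p$-frames on overlapping intervals, $Y_0$ on the left. Choose an interval $J$ in the overlap on which both have oscillation at most $\eta$.
Choose $S_0\subseteq J$, with at most $2n$ points, that generates both $\pi(J,Y_0)$ and $\pi(J,Y)$, and take $W$ from Lemma~\ref{align}.
Then $YW$ is a frame on $J$ within $C\eta$ of $Y_0$. On the first half of $J$ we pass from $Y_0$ to $YW$ by a smooth convex combination, followed by orthonormalization; see \ref{frames}.

Let $\sigma$ be a permutation matrix that maps the blocks as $W$ does. Then $W\sigma^{-1}$ lies in the connected group of unitary matrices preserving each block of $\pi(J,Y)$.
A smooth path in this group lets us pass from $YW$ to $Y\sigma$ on the second half of $J$. Finally, $Y\sigma$ is a frame on the whole domain of $Y$.
Repeating this in both directions along a locally finite chain of intervals proves (2).

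(3) Necessity is clear. Let $Y$ be a continuous frame as in the statement. There are $C^p$-frames $Y_i$ on the sets of an open cover of $U$ with $|Y_i-Y|<1/2$.
By \ref{frames}(1), corresponding columns of $Y_i$ and $Y$ lie in the same eigenspace. For a subordinate smooth partition of unity $(\varphi_i)$, the matrix $\sum_i\varphi_iY_i$ is invertible and its columns are eigenvectors.
Apply \ref{frames}(2).
\end{proof}

The two criteria are linked: for smooth $A$, the existence of $C^p$-eigenvectors forces $(W_{2p+1})$ on the eigenvalues.
This is Wigner's $2n+1$ rule from formal perturbation theory, here without any spectral gap.

\begin{proposition}
Let $A$ be a $C^{2p+1}$-family of normal matrices and $v$ a unit eigenvector of class $C^p$. Then its eigenvalue $\la$ is of class $C^{2p+1}$.
\end{proposition}

\begin{proof}
By normality $(A-\la)^*v=0$. Hence
\[
 (\la(y)-\la(x))\langle v(y),v(x)\rangle=\langle(A(y)-A(x))v(y),v(x)\rangle .
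\]
So $\p_i\la=\langle(\p_iA)v,v\rangle$, and $\la$ is $C^{p+1}$. Let $w$ be the Taylor polynomial of $v$ at $x$ of degree $p$, and $e:=v-w=o(|y-x|^p)$.
The function $(A-\la)e=-(A-\la)w$ is $C^{p+1}$ and is $o(|y-x|^p)$, so it is $O(|y-x|^{p+1})$. Therefore
\[
 \langle(A-\la)w,w\rangle=\langle(A-\la)e,e\rangle=o(|y-x|^{2p+1}),
\]
locally uniformly in $x$. Thus $\la$ agrees up to such an error with the $C^{2p+1}$-function $\langle Aw,w\rangle/|w|^2$, whose jet at $x$ depends continuously on $x$.
The converse of Taylor's theorem \cite[Theorem 2.1]{AR67} gives the assertion.
\end{proof}

\section{Examples}\label{sec:ex}

The examples below show the following.
\begin{itemize}
\item The number $p+2$ cannot be lowered, and neither can the differentiability assumed in Theorem~\ref{smooth}(2) (Example~\ref{ex:sharp}).
\item The criteria detect losses of regularity that no Taylor series reveals (Example~\ref{ex:flat}).
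\item The topological condition in Theorem~\ref{main}(2) and finite order of contact in Corollary~\ref{boman} are needed, even for smooth real-rooted families (Example~\ref{ex:mono}).
\end{itemize}

\begin{example}\label{ex:sharp}
Let $p\ge1$ and $t_+:=\max(t,0)$. The root of $z-t_+^p$ is not $C^p$. Yet on any $p+1$ points of $[-1,1]$ it agrees with a polynomial of degree $p$ with uniformly bounded coefficients.

The curve $z^n-t_+^{np}$ has coefficients of class $C^{np-1,1}$, and $\La^{(p+1)}$ vanishes on $I_\reg=\R\setminus\{0\}$. The curve is not $C^p$-solvable, since the $p$th derivatives of the roots jump at $0$.
\end{example}

\begin{example}\label{ex:flat}
This is a variant of a construction in \cite{AKLM98}. Let $\chi$ be a smooth function supported in $(-1/4,1/4)$ and equal to $1$ near $0$. For $\beta>0$ put $c_k:=2^{-k^2}$, $\ep_k:=c_k^{1/\beta}$, and
\[
 g(t):=\sum_{k\ge1}c_k\,\chi(2^kt-1)\sqrt{(t-2^{-k})^2+\ep_k^2}.
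\]
The summands have disjoint supports, so $f:=g^2$ is $C^\infty$. At every point the Taylor series of $z^2-f$ splits into linear factors.
For $p\ge1$ the maximum of $|g^{(p)}|$ on the $k$th support is comparable to $c_k\ep_k^{1-p}$, up to terms that tend to $0$, and $g$ vanishes between the supports.
By Theorems~\ref{main} and~\ref{smooth}, $z^2-f$ is $C^p$-solvable if and only if $p<1+\beta$.
\end{example}

\begin{example}\label{ex:mono}
In polar coordinates on $\R^2$ let $f:=e^{-2/r}\sin^2(\theta/2)$, a nonnegative $C^\infty$-function. The regular set of $P=z^2-f$ is the complement of the closed ray $\theta=0$.
There the roots are $\pm e^{-1/r}\sin(\theta/2)$, and each of their derivatives is bounded near every point of $\R^2$.
By Theorem~\ref{smooth}, $P$ satisfies $(W_p)$ for all $p$, and $P\circ c$ is $C^\infty$-solvable for every smooth curve $c$.
But for a continuous root the $\theta$-derivatives at $\theta=0$ and at $\theta=2\pi$ have opposite signs. So $P$ is not $C^1$-solvable near the origin.
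\end{example}

\end{document}
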